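\documentclass[leqno,11pt]{amsart}
\usepackage[top=90pt,bottom=70pt,left=80pt,right=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fus}{\mathcal{F}}
\newcommand{\lk}{\mathcal{L}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\tr}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Cohomological stability of the finite approximations of $p$-local compact groups}
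\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the approximations of a $p$-local compact group $\g$ by fixed points of unstable Adams operations have eventually constant mod $p$ cohomology, and that this cohomology contains that of $\g$ as a retract. The number of steps needed is logarithmic in the rank of $\g$. For the additive statements our bound is best possible.
\end{abstract}

\maketitle

E. M. Friedlander and G. Mislin \cite{FM} approximated the classifying space of a compact Lie group, at a prime $p$, by classifying spaces of finite groups. A. Gonz\'alez carried this idea over to the $p$-local compact groups of C. Broto, R. Levi and B. Oliver \cite{BLO3}. By Theorem A of \cite{G1}, the iterates $\Psi^{p^i}$ of an unstable Adams operation on such a group $\g$ give finite transporter systems whose telescope is mod $p$ equivalent to $B\g$. He showed later \cite{G2} that one can obtain $p$-local finite groups $\g_i$ in this way, and deduced the Stable Elements Theorem for $\g$.

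These theorems describe the limit. They do not say how $H^*(B\g_i)$ varies with $i$, how fast it converges, or whether any single $\g_i$ detects all of $H^*(B\g)$. We answer these questions, with bounds that depend only on the rank and hold in all cohomological degrees at once. Cohomology is always taken with coefficients in $\F_p$.

The bounds are stated in terms of the \emph{level} of an operation (Definition \ref{level}). Roughly, $\Psi$ has level $0$ if it fixes a certain finite set of morphisms of the linking system, and level $v$ if it is moreover congruent to the identity modulo $p^v$. Every operation whose degree is not a root of unity has an iterate of level $0$; a similar passage to an iterate is made in \cite{G1}. Our main result is proved as Theorems \ref{sat} and \ref{main}.

\begin{thml}\label{ThA}
Let $\g$ be a $p$-local compact group of rank $r\geq1$. There is an unstable algebra $K(\g)$, which depends only on the fusion system of $\g$ and contains $H^*(B\g)$ as a retract, with the following property. Let $\Psi$ be an unstable Adams operation of level $v\geq0$. Then the fixed points of $\Psi^{p^i}$ form a $p$-local finite group $\g_i$ for every $i\geq0$, the telescope of the $B\g_i$ (for $i$ large) is mod $p$ equivalent to $B\g$, and the following hold.
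\begin{enumerate}[(i)]
\item If $p^{v+i}>r$, then $H^*(B\g_i)\cong K(\g)$ as $H^*(B\g)$-modules, and the restriction $H^*(B\g)\to H^*(B\g_i)$ is split injective.
\item This is an isomorphism of algebras if $p^{v+i}>2r$, and of unstable algebras if $p^{v+i}>pr$.
\item If $p^k>r$, then for every $i\geq0$ the restrictions from $H^*(B\g_{i+k})$ and from $H^*(B\g)$ have the same image in $H^*(B\g_i)$.
\end{enumerate}
\end{thml}

In particular $H^*(B\g)$ is a retract, as an unstable algebra, of the cohomology of one $p$-local finite group. One would like to remove the dependence on the rank, so that stability would set in after a fixed number of steps. The next result, proved as Theorem \ref{sharp}, shows that this is impossible.

\begin{thml}\label{ThB}
Let $k\geq2$, with $k\geq3$ if $p=2$. There are a $p$-local compact group $\g$ of rank $p^k-1$ and an operation of level $k-1$ on it such that
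\begin{enumerate}[(i)]
\item $H^*(B\g)\to H^*(B\g_0)$ is not injective;
\item the rings $H^*(B\g_0)$ and $K(\g)$ are not isomorphic; and
\item for every $i\geq 0$, the image of $H^*(B\g_{i+k-1})$ in $H^*(B\g_i)$ is strictly larger than that of $H^*(B\g)$.
\end{enumerate}
\end{thml}

Thus the bounds in parts (i) and (iii) of Theorem \ref{ThA} are exact in these ranks. In the same ranks the bounds in part (ii) are off by at most one step, and we do not determine whether that step is needed. It can be needed in rank $1$ (\S\ref{rankone}).

The algebra $K(\g)$ is assembled from the free loop spaces of the classifying spaces of the discrete $p$-toral subgroups of $\g$. Theorem \ref{ThA} is therefore related to M. Tezuka's question \cite{Te} on the cohomology of finite Chevalley groups and of free loop spaces. For $q$ sufficiently close to $1$, additive and module isomorphisms in that setting are due to M. Kameko \cite{Ka} and, for semisimple $p$-compact groups, to J. Grodal and A. Lahtinen \cite{GL}. The method of \cite{GL} uses the fundamental class of a finite loop space, which a general $p$-local compact group does not have. For families of finite $p$-groups, related questions are studied in coclass theory \cite{EG,DGG,Sy}. In particular \cite{DGG} contains an additive stability theorem for split extensions of rank less than $p$.

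Our method is to compute cohomology with cochains that are polynomial along a lattice. Polynomial maps on groups are classical \cite{Pa}, and polynomial cochains were used by T. Ekedahl \cite{Ek}. The point here is that degree $r$ suffices in every cohomological dimension, and that cochains of degree less than $p^v$ only see the lattice modulo $p^v$.

Section 1 collects the background and defines the level. Section 2 treats polynomial cochains. Section 3 constructs the $\g_i$. Their saturation for large $i$ is due to Gonz\'alez \cite{G2}, but we need it for all $i$ and in a more precise form, so we give a proof. Section 4 completes the proof of Theorem \ref{ThA}, and Section 5 contains the examples.

\section{Background on $p$-local compact groups}

\subsection{Fusion systems and linking systems}

Fix a $p$-local compact group $\g=(S,\fus,\lk)$ whose maximal torus $T$ has rank $r\geq1$. We follow the terminology of \cite{BLO3,BLO6}. The maximal torus of $P\leq S$ is written $P_0$, the projection is $\rho\colon\lk\to\fus$, and $\delta(g)$ is the morphism of $\lk$ induced by $g\in S$, with source and target understood. We use the following facts freely.

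\begin{enumerate}[(1)]
\item Morphisms of $\lk$ are monomorphisms and epimorphisms. They restrict uniquely to centric subgroups, and have at most one extension to a given overgroup. Axioms (C) and (II) of transporter systems hold \cite[Appendix A]{BLO6}. The first says that $\varphi\,\delta(g)=\delta(\rho\varphi(g))\,\varphi$ for $g$ in the source of $\varphi$. The second says that an isomorphism $\varphi\colon P\to P'$ extends to $N\unrhd P$ whenever $\varphi\,\delta(N)\varphi^{-1}\leq\delta(N_S(P'))$.

\item There is an idempotent, order preserving operation $P\mapsto P^\bullet=P\cdot(P^\bullet)_0$ whose values form finitely many $S$-conjugacy classes. It commutes with isomorphisms of $\fus$ and with Adams operations. Morphisms of $\fus$ and of $\lk$ extend uniquely from $P$ to $P^\bullet$, we have $C_S(P)=C_S(P^\bullet)$, and $|\lk^\bullet|\simeq|\lk|$ \cite[\S\S3--4]{BLO3}, \cite[Proposition 1.12]{JLL}. It follows that if $P$ is an increasing union of subgroups $P_n$, then $P_n^\bullet=P^\bullet$ for large $n$.

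\item The sets $\delta(S)\backslash\Mor_\lk(P,S)$ are finite. Every morphism of a saturated fusion system is a composite of restrictions of automorphisms of centric radical subgroups (Alperin's theorem) \cite[Lemma 2.5, Theorem 3.6]{BLO3}.

\item $H^*(B\g)$ is the ring $H^*(\fus)\subseteq H^*(S)$ of stable elements \cite[Theorem 5.8]{BLO2}, \cite[Theorem 2]{G2}. Every saturated fusion system over a finite $p$-group defines a $p$-local finite group \cite{Ch}. The restriction maps in Theorem \ref{ThA} are restrictions of stable elements.
\end{enumerate}

We quote two saturation theorems. In the second, the objects of a linking system must include the centric radical subgroups, but need not be centric.

\begin{thm}[{\cite[Proposition 3.6]{OV}}]\label{OV}
Let $\tr$ be a transporter system associated to a fusion system $\ee$ over a finite $p$-group $S'$, and suppose that the restrictions of its morphisms generate $\ee$. If $\Out_{S'}(H)\cap O_p(\Out_\ee(H))\neq1$ for each $\ee$-centric $H\notin\Ob(\tr)$, then $\ee$ is saturated.
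\end{thm}

\begin{thm}[{\cite[Theorem 9]{O}, \cite[Theorem 5.4]{BLO6}, split case}]\label{ext}
Let $\lk'$ be a linking system associated to a saturated fusion system over a finite $p$-group $S'$. Let a finite $p$-group $C$ act on $\lk'$ by isotypical automorphisms that preserve inclusions. Then there is a saturated fusion system $\widehat\fus$ over $\widehat S=S'\rtimes C$, in which $S'$ is strongly closed, with an associated transporter system $\tr$. The objects of $\tr$ are the $U\leq\widehat S$ with $U\cap S'\in\Ob(\lk')$, and include all $\widehat\fus$-centric $\widehat\fus$-radical subgroups. The full subcategory of $\tr$ on $\Ob(\lk')$ is $\lk'\rtimes C$.
\end{thm}

Call $\varphi\in\Mor_\lk(P,S)$ \textbf{maximal} if it extends to no larger subgroup. For finite $S$ the next lemma is due to A. Chermak \cite{Ch}.

\begin{lmm}\label{max}
Every $\varphi\in\Mor_\lk(Q,S)$ has a unique maximal extension. The maximal morphisms form finitely many double cosets $\delta(S)\varphi\,\delta(S)$.
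\end{lmm}

\begin{proof}
Suppose that $\varphi$ extends to $Q_1$ and to $Q_2$. We show that it extends to $\gen{Q_1,Q_2}$. By (2) we may assume $Q=Q^\bullet$ and use downward induction on $|Q|$. We may also assume $Q<Q_j$, so that $N_j=N_{Q_j}(Q)>Q$ for $j=1,2$. By axioms (C) and (II), $\varphi$ extends to $N=\gen{N_1,N_2}$. The inductive hypothesis for $N_1$ extends it to $\gen{Q_1,N}$, and that for $N_2$ extends it to $\gen{Q_1,N,Q_2}$. The lemma now follows from (2) and (3), since the source $P$ of a maximal morphism satisfies $P=P^\bullet$.
\end{proof}

A set of representatives for these double cosets will be called a \textbf{frame}.

\subsection{Unstable Adams operations and their level}

An \textbf{unstable Adams operation} of degree $\zeta\in\Z_p^\times$ is an automorphism $\Psi$ of $\lk$ covering a fusion preserving automorphism $\psi$ of $S$, such that $\Psi(\delta(g))=\delta(\psi(g))$, and $\psi$ is the $\zeta$-th power map on $T$ and the identity on $S/T$. Such operations exist for all $\zeta$ close enough to $1$ \cite[Theorem 4.1]{JLL}.

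\begin{defi}\label{level}
An operation $\Psi$ has \textbf{level} $v\geq0$ if $1\neq\zeta\in1+2p\Z_p$, and there are a frame $\mm$ of $\Psi$-invariant morphisms and a crossed homomorphism $d\colon S\to T$ such that
\begin{enumerate}[(i)]
\item $\psi(g)=d(g)^{p^v}g$ for all $g\in S$; and
\item for each $\varphi\colon P\to S$ in $\mm$, we have $d(P)\subseteq P_0$ and $d\circ\rho\varphi=\rho\varphi\circ d$ on $P$.
\end{enumerate}
\end{defi}

For $v=0$ we must take $d(g)=\psi(g)g^{-1}$, and (ii) only says that $\psi$ acts trivially on each $P/P_0$. This is a variant of the special operations of Levi and Libman \cite{LL}. An operation of level $v$ also has level $0$. Write $\Psi_n=\Psi^{p^n}$ and $\psi_n=\psi^{p^n}$.

\begin{lmm}\label{iter}
\begin{enumerate}[(i)]
\item If $\Psi$ has level $v$, then $\Psi_n$ has level $v+n$, with $d$ replaced by $d^u$ for a $p$-adic unit $u$.
\item Let $\Psi$ have level $0$. Any given element of $S$ or morphism of $\lk$ is fixed by $\Psi_n$ for large $n$. For any given $P\leq S$ and large $n$, $\psi_n$ normalizes $P$ and acts trivially on $P/P_0$.
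\item If $\zeta$ is not a root of unity, then some iterate of $\Psi$ has level $0$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have $\psi^m(g)=d(g)^{p^vc}g$ with $c=1+\zeta+\dots+\zeta^{m-1}$. If $\zeta\in1+2p\Z_p$, then $c$ and $m$ have the same valuation. This gives (i), and also the statements of (ii) on elements and subgroups. Every morphism is a restriction of some $\delta(s)\varphi\,\delta(s')$ with $\varphi\in\mm$, which gives the rest of (ii).

For (iii), fix any frame and pass to an iterate with $\zeta\in1+2p\Z_p$. The formula above holds with $v=0$. So after iterating we may assume, for each $\varphi\colon P\to S$ in the frame, that $\psi$ normalizes $P$ and is trivial on $P/P_0$. By (3) we may also assume $\Psi(\varphi)=\delta(s)\varphi$ for some $s\in S$. Choose $m$ with $\psi^m(s)=s$, and put $s'=\psi^{m-1}(s)\cdots\psi(s)s$. Then $\Psi^{mj}(\varphi)=\delta(s')^j\varphi$, which equals $\varphi$ for suitable $j$.
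\end{proof}

\section{Polynomial cochains}

Let $L$ be an abelian group and $I\subseteq\F_p[L]$ the augmentation ideal. A function from $L$ to an $\F_p$-vector space has \textbf{degree at most $k$} if its linear extension kills $I^{k+1}$. This condition is preserved by translations and by composition with homomorphisms, and degrees add under products. Since $[p^vl]-1=([l]-1)^{p^v}$,
\begin{equation}\label{periodic}
\text{a function of degree less than $p^v$ is constant on the cosets of $p^vL$.}
\end{equation}

\begin{defi}
A \textbf{lattice action} of rank at most $r$ is a triple $(\Gamma,L,X)$, where $\Gamma$ is a discrete group, $L\cong\Z_p^s$ is a normal subgroup with $s\leq r$, and $X$ is a $\Gamma/L$-set.
\end{defi}

The Borel cohomology $H^*_\Gamma(X)$ is computed by the cosimplicial algebra $C^*$ in which $C^n$ consists of the equivariant maps $\Gamma^{n+1}\to M$, where $M=\operatorname{Map}(X,\F_p)$. Let $C^*_{\leq k}$ be the cosimplicial subspace of maps that have degree at most $k$ on each coset of $L^{n+1}$.

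\begin{prop}\label{poly}
For $k\geq r$, the inclusion $C^*_{\leq k}\subseteq C^*$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{The case where $\Gamma=L$ and $X$ is a point.} Let $e_1,\dots,e_s$ be a basis of $L$, and let $A=\F_p[Y_1,\dots,Y_s]$ with its usual grading. By \eqref{periodic}, the ring $\F_p[L^n]/I^{k+1}$ does not change if $L$ is replaced by $L/p^NL$ with $p^N>k$. Hence $Y_j\mapsto[e_j]-1$ identifies it with the truncation of $A^{\otimes n}$ in degrees at most $k$. In inhomogeneous coordinates, $C^*_{\leq k}$ is therefore dual to the part of the bar complex of $A$ of internal degree at most $k$.

The group $\operatorname{Tor}^A_j(\F_p,\F_p)$ lies in internal degree $j$ and vanishes for $j>s$. So $C^*_{\leq k}\subseteq\bigcup_mC^*_{\leq m}$ is a quasi-isomorphism. The union is a subalgebra of $C^*$, and its cohomology ring $\operatorname{Ext}_A(\F_p,\F_p)$ is the exterior algebra on $\Hom(L,\F_p)$. So is $H^*(L)$, because $L$ is torsion-free abelian. The map between them is multiplicative and bijective in degree $1$, hence bijective.

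\textbf{Step 2}. \emph{The general case.} Let $D^n$ be the space of $L$-invariant maps $\Gamma^{n+1}\to M$, and $D^n_{\leq k}$ the subspace of those of degree at most $k$ on each coset. The group $\Gamma/L$ acts on both complexes, with invariants $C^*$ and $C^*_{\leq k}$. It permutes the cosets of $L^{n+1}$ freely, so all the modules $D^n$ and $D^n_{\leq k}$ are coinduced. It is therefore enough to show that $D^*_{\leq k}\subseteq D^*$ is a quasi-isomorphism.

Choose an $L$-equivariant retraction $\kappa\colon\Gamma\to L$. It is a translation on each coset. Thus both $\kappa$ and the standard homotopy
\[
(\gamma_0,\dots,\gamma_n)\longmapsto\sum_j(-1)^j(\gamma_0,\dots,\gamma_j,\kappa\gamma_j,\dots,\kappa\gamma_n)
\]
preserve the degree condition, and we may replace $\Gamma$ by $L$. Now Step 1 applies: $L$ acts trivially on $M$, and the groups $\F_p[L^n]/I^{k+1}$ and $H_n(L;\F_p)$ are finite.
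\end{proof}

An \textbf{isomorphism modulo $p^v$} from $(\Gamma,L,X)$ to $(\Gamma',L',X')$ consists of an isomorphism $\theta\colon\Gamma/p^vL\to\Gamma'/p^vL'$ carrying $L/p^vL$ onto $L'/p^vL'$, and a $\theta$-equivariant bijection $X\to X'$.

\begin{cor}\label{congr}
Let $p^v>r$. An isomorphism modulo $p^v$ between lattice actions of rank at most $r$ induces a natural isomorphism $\theta^*\colon H^*_{\Gamma'}(X')\to H^*_\Gamma(X)$. It preserves the unit, and it is $H^*(P)$-linear for any common quotient $P$ of $\Gamma/L$ and $\Gamma'/L'$ compatible with $\theta$. It is multiplicative if $p^v>2r$, and commutes with the Steenrod operations if $p^v>pr$.
\end{cor}

\begin{proof}
For $k<p^v$, the cochains in $C^*_{\leq k}$ are defined on $\Gamma/p^vL$, by \eqref{periodic}. So $\theta$ identifies the two cosimplicial spaces $C^*_{\leq k}$, compatibly with all products that stay in degree less than $p^v$. Taking $k=r$, Proposition \ref{poly} gives $\theta^*$. It is natural because morphisms of lattice actions preserve $C^*_{\leq r}$, and $H^*(P)$-linear because cochains inflated from $P$ have degree $0$.

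The cup product of two cocycles in $C^*_{\leq r}$ lies in $C^*_{\leq2r}$. The Steenrod operations on a cocycle $c$, including the Bockstein, are represented by universal linear combinations of products of $p$ images of $c$ under cosimplicial operators \cite[\S\S7--8]{May}. These lie in $C^*_{\leq pr}$.
\end{proof}

\section{Fixed points}

In this section $\Psi$ has level $0$, and $\mm$ is a frame as in Definition \ref{level}.

\subsection{The fixed point fusion system}

The \emph{twisted action} of $S$ on itself is $g\cdot x=\psi(g)xg^{-1}$. The stabilizer of $x$ in a subgroup $P$ is
\[
P[x]=\{g\in P\mid\psi(g)=xgx^{-1}\},
\]
and we write $P^\Psi=P[1]$. The next lemma plays the role of Lang's theorem.

\begin{lmm}\label{lang}
Suppose that $\psi$ normalizes $P$ and is trivial on $P/P_0$, and let $x\in P$. Then $P_0$ acts transitively on the coset $P_0x$, we have $P=P^\Psi P_0$, and $|P[x]|\leq|P^\Psi|<\infty$.
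\end{lmm}

\begin{proof}
For $t\in P_0$ we have $t\cdot x=(\zeta-c_x)(t)\,x$, where $\zeta-c_x\in\operatorname{End}(P_0)$ is a matrix over $\Z_p$. Each eigenvalue $\lambda$ of $c_x$ is a root of unity of $p$-power order. Since $1\neq\zeta\in1+2p\Z_p$, the valuation of $\zeta-\lambda$ is at most that of $\zeta-1$, which is finite. So $\zeta-c_x$ is surjective, and its kernel $P_0[x]$ has order at most $|P_0^\Psi|<\infty$. For $g\in P$ there is now $t\in P_0$ with $g\cdot1=t\cdot1$, so $P=P_0P^\Psi$. Finally, $|P[x]|\leq|P_0[x]|\,|P/P_0|\leq|P^\Psi|$.
\end{proof}

\begin{defi}
A \textbf{link} from $x\in S$ to $y\in S$ is a morphism $\varphi\in\Mor_\lk(P,S)$ such that $\psi(P)=xPx^{-1}$ and
\[
\Psi(\varphi)\,\delta(x)=\delta(y)\,\varphi.
\]
In this case $\rho\varphi$ maps $P[x]$ into $S[y]$. For $R\leq S[x]$, a \textbf{twisted morphism} $(R,x)\to(S,y)$ is a homomorphism $R\to S[y]$ obtained by composing restrictions of $\rho\varphi_1,\dots,\rho\varphi_m$, where $\varphi_l$ is a link from $x_{l-1}$ to $x_l$, with $x_0=x$ and $x_m=y$. The \textbf{fixed point fusion system} $\fus^\Psi$ over $S^\Psi$ consists of the twisted morphisms with $x=y=1$.
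\end{defi}

A link from $1$ to $1$ is just a $\Psi$-invariant morphism. The inverse of a link, defined on its image, is again a link. A link for $\Psi$ from $x$ to $y$ is a link for $\Psi^m$ from $\psi^{m-1}(x)\cdots\psi(x)x$ to $\psi^{m-1}(y)\cdots\psi(y)y$. Hence
\[
\fus^\Psi\subseteq\fus^{\Psi_1}\subseteq\fus^{\Psi_2}\subseteq\dots\subseteq\fus.
\]
There are two kinds of \emph{basic} links. For $s\in S$, the morphism $\delta(s)$ is a link from $x$ to $s\cdot x$. For $\varphi\colon P\to S$ in $\mm$ and $x\in P$, axiom (C) shows that $\varphi$ is a link from $x$ to $\rho\varphi(x)$.

Let $X\subseteq S$ be the smallest subset that contains $T$ and is closed under $\fus$-conjugacy and under multiplication by $T$. It does not depend on $\Psi$.

\begin{lmm}\label{basic}
The maximal extension of a link is a link, and is a composite of three basic links. An element of $S$ is joined to $1$ by a chain of links if and only if it lies in $X$.
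\end{lmm}

\begin{proof}
Let $\varphi'$ be the maximal extension of a link from $x$ to $y$. Then $\Psi(\varphi')\delta(x)$ and $\delta(y)\varphi'$ are maximal extensions of the same morphism, so they are equal by Lemma \ref{max}. Write $\varphi'=\delta(s)\varphi\,\delta(s')$ with $\varphi\colon P\to S$ in $\mm$. Then $\varphi$ is a link from some $x'$ to some $y'$. As $\varphi$ is invariant, $x'$ normalizes $P$ and $\varphi\,\delta(x')=\delta(y')\varphi$. By axiom (II), $\varphi$ extends to $P\gen{x'}$. So $x'\in P$ by maximality, and $y'=\rho\varphi(x')$ by axiom (C).

Basic links preserve $X$. Conversely, the set of elements joined to $1$ is closed under multiplication by $T$, by Lemma \ref{lang}. It is therefore closed under $S$-conjugation. It is also closed under $\rho\varphi$ for $\varphi\in\mm$, hence under $\fus$-conjugacy by Alperin's theorem.
\end{proof}

\subsection{High iterates}

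Put $S_n=S^{\Psi_n}$, and take $n$ so large that $S_n^\bullet=S$. Following \cite{G1,G2}, let $\lk_n$ be the category whose objects are the $R\leq S_n$ with $R^\bullet$ $\fus$-centric. A morphism $R\to R'$ is a $\Psi_n$-invariant $\varphi\in\Mor_\lk(R^\bullet,R'^\bullet)$ with $\rho\varphi(R)\leq R'$. Let $\ee_n\subseteq\fus^{\Psi_n}$ be the fusion system over $S_n$ generated by the maps $\rho\varphi|_R$.

\begin{lmm}\label{transp}
The category $\lk_n$ is a transporter system associated to $\ee_n$, and $\Aut_{\lk_n}(R)\to\Aut_{\ee_n}(R)$ has kernel $C_{S_n}(R)$. Moreover, $\hocolim_n|\lk_n|\simeq|\lk|$.
\end{lmm}

\begin{proof}
Restrictions and extensions of invariant morphisms to invariant subgroups are invariant, by uniqueness. So $\lk_n$ maps onto the morphisms of $\ee_n$ between its objects. Two of its morphisms agree on $R$ exactly when they differ by an element of $Z(R^\bullet)\cap S_n=C_{S_n}(R)$. With this, axioms (A1), (A2), (B) and (C) are inherited from $\lk$. Axiom (I) holds because $\Aut_{\lk_n}(S_n)/S_n$ embeds in the $p'$-group $\Out_\fus(S)$. For axiom (II), with $R\unlhd N\leq S_n$, use the same axiom in $\lk$ to extend from $R^\bullet$ to $NR^\bullet$, and then extend to $N^\bullet$.

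Let $\lk_n^\circ\subseteq\lk^\bullet$ consist of the objects $R^\bullet$, for $R\in\Ob(\lk_n)$, and the $\Psi_n$-invariant morphisms between them. The functor $\lk_n\to\lk_n^\circ$ given by $R\mapsto R^\bullet$ has the right adjoint $P\mapsto P\cap S_n$, so it is a homotopy equivalence. These functors commute with the inclusions $\lk_n\subseteq\lk_{n+1}$, and $\bigcup_n\lk_n^\circ=\lk^\bullet$ by Lemma \ref{iter}.
\end{proof}

\begin{lmm}\label{deep}
The following holds for all large $n$. Let $\ee$ be a fusion system over $S_n$ with $\ee_n\subseteq\ee\subseteq\fus$, and let $H$ be an $\ee$-centric subgroup with $\Out_{S_n}(H)\cap O_p(\Out_\ee(H))=1$. Then $H^\bullet$ is $\fus$-centric.
\end{lmm}

\begin{proof}
\textbf{Step 1}. \emph{A finite set of data.} Choose representatives $Q$ for the $T$-conjugacy classes of subgroups $Q=Q^\bullet$ that are not $\fus$-centric. For each of them let $Z_Q=\{z\in T\mid[z,Q]\leq Q_0\}$, and choose representatives $z$ for the cosets of $(Z_Q)_0$ in $Z_Q$. This gives finitely many pairs $(Q,z)$.

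Suppose that $z\in Q$. We claim that there are morphisms $\varphi_l\in\Mor_\lk(Q_l,S)$, for $1\leq l\leq m$, such that
\begin{enumerate}[(a)]
\item the composite $f=\rho\varphi_m\cdots\rho\varphi_1$ is defined on $Q$, and there is $c\in C_S(f(Q))\setminus f(Q)$;
\item the successive images $z_0=z,z_1,\dots,z_m$ of $z$ lie in $T$, and $[z_{l-1},Q_l]\leq(Q_l)_0$.
\end{enumerate}
Set $A=Q_0\gen z\leq T$. For a conjugate $A'$ of $A$, let $J$ denote the group of automorphisms of $A'$ that are trivial on $A'/A'_0$, and let $N(A')=N_S^J(A')$. Thus $Q\leq N(A)$. Let $A^*$ be a fully $J$-normalized conjugate of $A$. By \cite[Lemma 2.2, Theorem 2.3]{BLO6}, the normalizer $\mathcal N=N_\fus^J(A^*)$ is saturated, and each $\fus$-isomorphism $A'\to A^*$, after composition with an element of $J$, extends to a morphism $N(A')\to N(A^*)$.

Choose $h\in\Hom_\fus(Q,S)$ with $C_S(h(Q))\not\leq h(Q)$. We obtain $\alpha\colon N(A)\to N(A^*)$ and $\beta\colon N(h(A))\to N(A^*)$ such that $\beta h\alpha^{-1}$ is a morphism of $\mathcal N$. The group $N(A)$ contains $C_S(T)$, so it is $\fus$-centric, and $A^*\leq\alpha(T)=T$. By Alperin's theorem, $\beta h\alpha^{-1}$ is a composite of restrictions of automorphisms in $\mathcal N$ of groups $Q'A^*$ with $Q'$ centric in $\mathcal N$. Such groups are $\fus$-centric \cite[\S1.2]{G2}. Let the $\varphi_l$ be lifts of $\alpha$ and of these automorphisms. Then (b) holds, and (a) holds because $\beta$ is defined on $C_S(h(Q))$. This proves the claim.

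Now take $n$ so large that $\Psi_n$ fixes all the $z$, $c$ and $\varphi_l$, and acts trivially on all the groups $Q/Q_0$ and $Q_l/(Q_l)_0$. We also require $((Q_l)_0\cap S_n)^\bullet\geq(Q_l)_0$.

\textbf{Step 2}. \emph{Reduction to one of the pairs.} Put $P=H^\bullet=HP_0$. Automorphisms of $H$ in $\ee$ extend to $P$, so they normalize $H\cap P_0$. Those that are trivial on $H\cap P_0$ and on $H/(H\cap P_0)$ form a normal $p$-subgroup. The hypotheses on $H$ therefore imply:
\begin{equation}\label{star}
\text{if $z\in T\cap N_{S_n}(H)$ and $[z,H]\leq P_0$, then $z\in H$.}
\end{equation}
As $P\cap S_n=H(P_0\cap S_n)$, it follows that $H$ is its own normalizer in $P\cap S_n$. Hence $H=P\cap S_n$.

Suppose that $P$ is not $\fus$-centric. Write $P=tQt^{-1}$ with $t\in T$ and $Q$ as in Step 1, and put $z=\psi_n(t)^{-1}t$. The maps $\psi_n$ and $c_z$ agree on $t^{-1}Ht$, and $Q=t^{-1}Ht\cdot Q_0$. So $z\in Z_Q$. Multiplying $t$ by an element of $(Z_Q)_0$ does not change $P$, and multiplies $z$ by an arbitrary element of this divisible group. We may thus assume that $z$ is one of the chosen representatives. Then $z\in S_n$ normalizes $P$ and $H$, so $z\in H$ by \eqref{star}. Hence $z\in Q$.

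\textbf{Step 3}. \emph{A contradiction.} Take the data of Step 1 for $(Q,z)$. Choose $t_l\in T$ with $\psi_n(t_l)^{-1}t_l=z_l$ and $t_0=t$. By axiom (C), the morphism $\delta(t_l)\varphi_l\,\delta(t_{l-1})^{-1}$ is $\Psi_n$-invariant. By (b), $\psi_n$ acts trivially on the component group of its source $Q_l'=t_{l-1}Q_lt_{l-1}^{-1}$. So $Q_l'=(Q_l'\cap S_n)(Q_l)_0$ by Lemma \ref{lang}, and $(Q_l'\cap S_n)^\bullet\geq Q_l'$ by the choice of $n$. These morphisms therefore define morphisms of $\lk_n$, and $H$ is $\ee_n$-conjugate to a subgroup $H^*$ of $t_mf(Q)t_m^{-1}$. Since $c$ commutes with $z_m\in f(Q)$, the element $t_mct_m^{-1}$ lies in $S_n$. It centralizes $H^*$ and is not in $H^*$. This is impossible, as $H$ is $\ee$-centric.
\end{proof}

By Theorem \ref{OV} and these two lemmas, for large $n$ the fusion system $\ee_n$ is saturated and $\lk_n$ is a linking system associated to it.

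\subsection{Saturation}

We now descend from high iterates to $\Psi$, by realizing $\fus^\Psi$ as a centralizer.

\begin{thm}\label{sat}
Let $\Psi$ have level $0$.
\begin{enumerate}[(i)]
\item The fusion system $\fus^\Psi$ is saturated.
\item For every $x\in X$ there is a twisted morphism $f_x\colon(S[x],x)\to(S,1)$.
\item For large $n$ we have $\fus^{\Psi_n}=\ee_n$. Thus $\lk_n$ is a linking system for $\fus^{\Psi_n}$, and $B\g\simeq(\hocolim_n|\lk_n|)^\wedge_p$.
\end{enumerate}
\end{thm}

\begin{proof}
For large $n$, let the cyclic group $C=\gen\sigma$ of order $p^n$ act on $\lk_n$ through $\Psi$. Let $\widehat S=S_n\rtimes C$, $\widehat\fus$ and $\tr$ be as in Theorem \ref{ext}. For $x\in S_n$ put $u_x=x^{-1}\sigma$, so that $C_{S_n}(u_x)=S[x]\cap S_n$. For a morphism $\varphi$ of $\lk_n$ with target $S_n$, the relation
\begin{equation}\label{rel}
\varphi\,\delta(u_x)=\delta(u_y)\,\varphi
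\end{equation}
in $\lk_n\rtimes C$ says precisely that $\varphi$ is a link from $x$ to $y$.

\textbf{Step 1}. \emph{Let $R\leq S[x]\cap S_n$. A morphism of $\widehat\fus$ defined on $R\gen{u_x}$ sends $u_x$ to some $u_y$, and restricts to a twisted morphism $(R,x)\to(S,y)$.} By Alperin's theorem we may assume that the morphism is induced by some $\alpha\in\Mor_\tr(U,\widehat S)$. Let $\alpha_0\colon U\cap S_n\to S_n$ be the restriction of $\alpha$. Axiom (C) gives $\alpha_0\,\delta(u_x)=\delta(\rho\alpha(u_x))\,\alpha_0$, and projecting to $C$ shows that $\rho\alpha(u_x)=u_y$ for some $y$. Composing $\alpha$ with a power of $\delta(u_x)$ does not change its effect on $R\gen{u_x}$. So we may assume that $\alpha_0$ lies in $\lk_n$, and then it is a link by \eqref{rel}.

\textbf{Step 2}. \emph{Given a link $\varphi\colon P\to S$ from $x$ to $y$, for large $n$ there is a morphism of $\widehat\fus$ that agrees with $\rho\varphi$ on $P[x]$ and sends $u_x$ to $u_y$.} We may assume that $\varphi$ is maximal. For large $n$ it is a morphism of $\lk_n$ defined on $P\cap S_n\geq P[x]$, and $x,y\in S_n$. Now apply axioms (II) and (C) in $\tr$ to \eqref{rel}.

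\textbf{Step 3}. \emph{Proof of (i) and (ii).} By Step 1, every $\widehat\fus$-conjugate of $\sigma$ is some $u_x$. By Lemma \ref{lang},
\[
|C_{\widehat S}(u_x)|\leq p^n|S[x]|\leq p^n|S^\Psi|=|C_{\widehat S}(\sigma)|.
\]
So $C$ is fully centralized. Therefore $C_{\widehat\fus}(C)$ and its quotient by $C$ are saturated \cite[Proposition A.6, Lemma 5.6]{BLO2}. The quotient is a fusion system over $S^\Psi$, and by Step 1 it is contained in $\fus^\Psi$. As $\fus^\Psi$ has finitely many morphisms, Step 2 shows that the two are equal for large $n$. This proves (i).

If $x\in X$, then by Lemma \ref{basic} and Step 2, $u_x$ is $\widehat\fus$-conjugate to $\sigma$ for large $n$. The extension axiom gives a morphism $C_{\widehat S}(u_x)\to\widehat S$ sending $u_x$ to $\sigma$. Its restriction to $S[x]$ is the required $f_x$, by Step 1.

\textbf{Step 4}. \emph{Proof of (iii).} By (i), $\fus^{\Psi_n}$ is saturated. Let $H$ be centric and radical in it. Then $H^\bullet$ is $\fus$-centric, by Lemma \ref{deep}. An automorphism of $H$ in $\fus^{\Psi_n}$ is induced by a chain of maximal links for $\Psi_n$. These restrict to links on the successive images of $H^\bullet$. Their composite is a link from $1$ to $1$, that is, a morphism of $\lk_n$. So $\fus^{\Psi_n}=\ee_n$ by Alperin's theorem. The last assertion follows from Lemma \ref{transp}.
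\end{proof}

We let $\g_i$ be the $p$-local finite group defined by $\fus^{\Psi_i}$.

\section{The cohomology of the fixed points}

\subsection{The stable algebra}

For $P\leq S$ put $L_P=\Hom(\Z/p^\infty,P_0)$ and $V_P=L_P\otimes\mathbb Q$. Write $w\mapsto\bar w$ for the projection $V_P\to V_P/L_P=P_0$. Set
\[
\Gamma_P=V_P\rtimes P\qquad\text{and}\qquad X_P=X\cap P.
\]
Let $\psi$ be either the identity, or the automorphism underlying an operation of level $0$. If $\psi$ normalizes $P$ and is trivial on $P/P_0$, then $\Gamma_P$ acts on $X_P$ by
\begin{equation}\label{action}
(w,g)\cdot x=\bar w\,\psi(g)\,x\,g^{-1}.
\end{equation}
This gives a lattice action $(\Gamma_P,L_P,X_P)$ of rank at most $r$. Let $\Lambda_\psi(P)$ be its Borel cohomology, which is functorial for the morphisms of $\fus$ that commute with $\psi$. For $\psi=\mathrm{id}$ we write $\Lambda(P)$. It is the cohomology of some components of the free loop space of $BP^\wedge_p$, although we shall not use this.

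\begin{defi}
$K(\g)$ is the unstable algebra of all $a\in\Lambda(S)$ such that $f^*(a)=a|_P$ in $\Lambda(P)$ for every $P\leq S$ and every $f\in\Hom_\fus(P,S)$.
\end{defi}

Inner automorphisms of $S$ act trivially on $\Lambda(S)$. By Alperin's theorem it is therefore enough to impose this condition for $f=\rho\varphi$, with $\varphi$ in a frame.

Inflation along $\Gamma_P\to P$ gives a natural map $H^*(P)\to\Lambda(P)$. Restriction to the subgroup $P\leq\Gamma_P$ and its fixed point $1\in X_P$ is a natural left inverse. We obtain maps of unstable algebras
\[
H^*(\fus)\longrightarrow K(\g)\stackrel{\varepsilon}{\longrightarrow}H^*(\fus)
\]
whose composite is the identity.

Now let $\Psi$ be an operation of level $v$, with frame $\mm$. Let $K_\psi$ be the algebra of all $a\in\Lambda_\psi(S)$ such that $(\rho\varphi)^*(a)=a|_P$ in $\Lambda_\psi(P)$ for every $\varphi\colon P\to S$ in $\mm$.

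\begin{prop}\label{ident}
Restriction to the subgroup $S^\Psi\leq\Gamma_S$ and its fixed point $1\in X$ is an isomorphism $K_\psi\cong H^*(\fus^\Psi)$.
\end{prop}

\begin{proof}
Let $P$ be $S$ or the source of a morphism in $\mm$. By Lemma \ref{lang}, the groups $\Gamma_P$ and $P$ have the same orbits on $X_P$. The stabilizer of $x$ in $\Gamma_P$ contains
\[
V'=\{((c_x-\zeta)w,\bar w)\mid w\in V_P\}\cong V_P.
\]
Since $c_x-\zeta$ is bijective on $V_P$, each element of the stabilizer is uniquely a product of an element of $V'$ and an element of $P[x]$. The subgroup $V'$ is divisible and of finite index, hence normal. It is a rational vector space, hence $\F_p$-acyclic. It follows that
\[
\Lambda_\psi(P)\cong\prod_{x\in X_P/P}H^*(P[x]).
\]
An element of $K_\psi$ is thus a family of classes $a_x\in H^*(S[x])$, for $x\in X$, compatible with the basic links. By Lemma \ref{basic}, this means that $f^*(a_y)=a_x|_R$ for every twisted morphism $f\colon(R,x)\to(S,y)$ with $x\in X$.

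In particular $a_1$ is $\fus^\Psi$-stable. It determines the family, since $a_x=f_x^*(a_1)$ with $f_x$ as in Theorem \ref{sat}. Conversely, given $b\in H^*(\fus^\Psi)$, put $a_x=f_x^*(b)$. For a twisted morphism $f\colon(R,x)\to(S,y)$, the maps $f_yf$ and $f_x|_R$ differ by a morphism of $\fus^\Psi$. So $f^*(a_y)=a_x|_R$. Since $f_1$ lies in $\fus^\Psi$, we also have $a_1=b$.
\end{proof}

\subsection{The stability theorem}

\begin{thm}\label{main}
Let $\Psi$ have level $v$.
\begin{enumerate}[(i)]
\item If $p^v>r$, there is an isomorphism of $H^*(\fus)$-modules $\Phi\colon K(\g)\to H^*(\fus^\Psi)$ that extends the restriction $H^*(\fus)\to H^*(\fus^\Psi)$. In particular, $\varepsilon\Phi^{-1}$ splits this restriction.
\item The map $\Phi$ is multiplicative if $p^v>2r$, and is an isomorphism of unstable algebras if $p^v>pr$.
\item For any $v\geq0$ and any $k$ with $p^k>r$, the restrictions from $H^*(\fus^{\Psi_k})$ and from $H^*(\fus)$ have the same image in $H^*(\fus^\Psi)$.
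\end{enumerate}
\end{thm}

\begin{proof}
Let $d$ be as in Definition \ref{level}, and let $P$ be $S$ or the source of a morphism in $\mm$. Multiplication by $p^v$ is an isomorphism $P_0=V_P/L_P\to V_P/p^vL_P$. Composing it with $d$ gives a crossed homomorphism $D\colon P\to V_P/p^vL_P$, whose reduction modulo $L_P$ is $d^{p^v}$. Hence
\[
\theta(w,g)=(w+D(g),\,g)
\]
is an automorphism of $\Gamma_P/p^vL_P$. It is the identity on $L_P/p^vL_P$ and on the quotient $P$. Since
\[
\bar w\,\psi(g)\,x\,g^{-1}=\bar w\,d(g)^{p^v}\,gxg^{-1},
\]
the pair $(\theta,\mathrm{id}_{X_P})$ is an isomorphism modulo $p^v$ from the action \eqref{action} for $\psi$ to the action for the identity.

By Definition \ref{level}(ii), these isomorphisms commute with the inclusions $P\leq S$ and with the maps $\rho\varphi$ for $\varphi\in\mm$. So when $p^v>r$, Corollary \ref{congr} gives isomorphisms $\Lambda(P)\cong\Lambda_\psi(P)$ that restrict to $K(\g)\cong K_\psi$. Let $\Phi$ be the composite with the isomorphism of Proposition \ref{ident}. Parts (i) and (ii) follow from Corollary \ref{congr}.

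For (iii), regard $\Psi$ as having level $0$. By Lemma \ref{iter}, $\Psi_k$ has level $k$, with a crossed homomorphism $d'$ that is a power of $g\mapsto\psi(g)g^{-1}$. Let $\theta'$ and $\Phi'\colon K(\g)\to H^*(\fus^{\Psi_k})$ be the corresponding isomorphisms. Represent $a\in K(\g)$ by a cocycle $c\in C^*_{\leq r}$. Then $\Phi'(a)$ is represented by $\theta'^*c$, restricted to $S^{\Psi_k}$ and evaluated at $1\in X$. On the smaller group $S^\Psi$ the map $d'$ is trivial, so $\theta'$ is the identity there. Therefore
\[
\Phi'(a)|_{S^\Psi}=\varepsilon(a)|_{S^\Psi}.
\]
Both $\Phi'$ and $\varepsilon$ are surjective, and (iii) follows.
\end{proof}

Theorem \ref{ThA} follows by applying Theorems \ref{sat} and \ref{main} to $\Psi_i$, which has level $v+i$.

\section{Examples and optimality of the bounds}

In all our examples $\fus$ is the fusion system of $S$ itself, and $\lk$ is its centric transporter category. The identity of $S$ is then a frame. Every link is a restriction of some $\delta(s)$, so $\fus^\Psi$ is the fusion system of the group $S^\Psi$.

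\subsection{Groups of rank $1$}\label{rankone}

Let $p$ be odd, $S=\Z/p^\infty$ and $\zeta=1+p$. This operation has level $1$, and the successive fixed groups are $\Z/p,\Z/p^2,\dots$. Only the first has a nonzero Bockstein on $H^1$. So the inequality $p^v>pr$ in Theorem \ref{main} must be strict.

Let $p=2$, and let $S=\gen{T,j}$ be the infinite quaternion group. Define $\psi(t)=t^5$ and $\psi(j)=j$. This operation has level $1$, with $d(t)=d(tj)=t^2$. The fixed groups are $Q_8,Q_{16},\dots$. Two nonzero classes in $H^1(Q_{16})$ have product zero, and this does not happen in $H^1(Q_8)$. So the inequality $p^v>2r$ must also be strict.

\subsection{Groups of rank $p^k-1$}

Let $\pi=(\Z/p)^k$ and $n=p^k$, with $k$ as in Theorem \ref{ThB}. Let $T$ be the group of functions $\pi\to\Z/p^\infty$ whose values sum to zero, with $\pi$ acting by translation, and put $S=T\rtimes\pi$. For $w\geq1$, with $w\geq2$ if $p=2$, the automorphism $(t,g)\mapsto(t^{1+p^w},g)$ defines an operation of level $w$, with $d(t,g)=t$. The fixed group of its $p^i$-th iterate is $G_{w+i}$, where
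\[
G_w=A_w\rtimes\pi\qquad\text{and}\qquad A_w=\{t\in T\mid t^{p^w}=1\}.
\]

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item If $w<k$, then $H^*(S)\to H^*(G_w)$ is not injective.
\item The ring $H^*(G_w)$ has exactly $\sum_{\pi'\leq\pi}\min(p^w,|\pi'|)$ minimal primes.
\item The image of $H^*(G_{w+k-1})$ in $H^*(G_w)$ is strictly larger than that of $H^*(S)$.
\end{enumerate}
\end{thm}

Theorem \ref{ThB} follows by taking the operation of level $k-1$. For its second part, note that $K(\g)\cong H^*(G_{k+1})$ as rings, by Theorem \ref{main}, and that this ring has more minimal primes than $H^*(G_{k-1})$.

\begin{proof}
(i) Let $\overline T$ be the diagonal torus of $SU(n)$. The group $\overline S=\overline T\rtimes\pi$ contains $S$ and has the same mod $p$ cohomology. It acts on the projective space $\mathbb P$ of $\mathbb C[\pi]$. Let $\eta\in H^*(\pi)$ be the product of the Bocksteins of the nonzero classes in $H^1(\pi)$. It vanishes on every proper subgroup of $\pi$. By the localization theorem \cite[\S III.3]{tD}, after inverting $\eta$ the equivariant cohomology of $\mathbb P$ agrees with that of the set of points whose stabilizer maps onto $\pi$.

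For $\overline S$, these are the points whose coordinates all have the same modulus. They form one orbit $\overline S/Z\cong\overline T/\mu_n$, where $Z=\mu_n\times\pi$. So
\[
H^*_{\overline S}(\mathbb P)[\eta^{-1}]\cong H^*(Z)[\eta^{-1}].
\]
Let $u\in H^1(Z)$ be the class of a surjection $Z\to\mu_n\to\Z/p$. It is nonzero in this localization.

For $G=G_w$, the corresponding points form a finite subset of $\overline S/Z$, because $(\overline T/\mu_n)^\pi$ is finite. So $H^*_G(\mathbb P)[\eta^{-1}]$ is a finite product of rings $H^*(H)[\eta^{-1}]$, where each $H=Z\cap t^{-1}Gt$, with $t\in\overline T$, maps onto $\pi$. Since $H\cap\mu_n=\mu_{p^w}$, the homomorphism $(z,g)\mapsto z^{p^w}$ on $H$ factors through a character $\lambda\colon\pi\to\mu_p$. If $\lambda=1$, then $H\leq\mu_{p^w}\times\pi$, and $u|_H=0$ because $w<k$. If $\lambda\neq1$, then $(z,g)\mapsto z^{p^{w-1}}$ lifts $\lambda$ to $\mu_{p^2}$ on $H$, so $\eta|_H=0$. In both cases $u$ maps to zero.

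Hence $H^*_{\overline S}(\mathbb P)\to H^*_G(\mathbb P)$ is not injective. By the projective bundle theorem, this map is a sum of $n$ shifted copies of $H^*(S)\to H^*(G)$.

(ii) By Quillen's theorem \cite{Q}, we must count the conjugacy classes of maximal elementary abelian subgroups of $G_w$. Let $\pi'\leq\pi$, and let $B$ be the group of elements of order dividing $p$ in $A_w^{\pi'}$. If $\pi'\neq1$, then $B$ consists of all functions $\pi/\pi'\to\Z/p$. In every case the centralizer of $B$ in $\pi$ is $\pi'$. The maximal elementary abelian subgroups with image $\pi'$ are therefore the products of $B$ with a complement to $A_w$ in $A_w\rtimes\pi'$. Their conjugacy classes correspond to the elements of $H^1(\pi';A_w)$, modulo the action of $\pi$ and the image of $\Hom(\pi',B)$.

The exact sequence $0\to A_w\to\operatorname{Map}(\pi,\Z/p^w)\to\Z/p^w\to0$ gives
\[
H^1(\pi';A_w)\cong(\Z/p^w)/|\pi'|(\Z/p^w),
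\]
with trivial action of $\pi$. For $\pi'\neq1$, the group $\Hom(\pi',B)$ is spanned by the products of a character $\chi\colon\pi'\to\Z/p$ with the characteristic function of a coset of $\pi'$. The class of such a cocycle is $\pm\sum_{g\in\pi'}\chi(g)$, with $\Z/p$ regarded as a subgroup of $\Z/p^w$. The sum is zero unless $|\pi'|=2$, and in that case its class is zero because $w\geq2$. So there are $\min(p^w,|\pi'|)$ classes with image $\pi'$.

(iii) Let $a\in\Z/p^\infty$ have order $p^w$, and let $e\colon\pi\to\Z/p^\infty$ be the function with value $a$ at $1$ and value $0$ elsewhere. Let $\iota\colon\pi\to G_w$ be the standard inclusion, and $\iota'\colon\pi\to G_w$ its conjugate by $e$ in $\Z/p^\infty\wr\pi$. An element $t\in T$ conjugates $\iota$ to $\iota'$ if and only if $e-t$ is a constant function, and its value $b$ then satisfies $nb=a$. Such a $b$ exists, and it has order $p^{w+k}$. So $\iota$ and $\iota'$ are conjugate in $S$, but not in $G_{w+k-1}$. They therefore agree on the image of $H^*(S)$. By Quillen's stratification theorem \cite{Q}, they do not agree on the image of $H^*(G_{w+k-1})$.
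\end{proof}

\end{document}
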